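\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Vv}{\mathcal V}
\newcommand{\HH}{\mathrm H}
\newcommand{\hh}{\mathrm h}
\newcommand{\Endo}{\mathcal E\!nd_0}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
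\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[Rigid logarithmic tangent bundles on minimal surfaces]{Rigid logarithmic tangent bundles\\ on minimal surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huh and Jeong classified the pairs, consisting of a minimal smooth projective surface and a smooth irreducible curve, whose logarithmic tangent bundle is infinitesimally rigid with fixed determinant. We give a short proof of their theorem, including the existence of positive-dimensional deformations in all other cases. One identity and one inequality of Miyaoka treat all nonnegative Kodaira dimensions together. The nonrigid pairs that Riemann--Roch does not settle are all deformed by one construction, which moves a line subsheaf in the Picard variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

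Let $D$ be a smooth curve on a smooth complex projective surface $X$. The vector fields tangent to $D$ form a rank two bundle $\Tt_X(-\log D)$, and one may ask whether it can be deformed on $X$ without changing its determinant. It is called \emph{genuinely infinitesimally rigid} if
\[
\HH^1\bigl(X,\Endo(\Tt_X(-\log D))\bigr)=0,
\]
where $\Endo$ denotes the trace-free endomorphisms. Peternell \cite{Pe} determined the rigid cases for $D=\emptyset$. The purpose of this paper is to give a short proof of the following theorem of Huh and Jeong \cite[Theorem~1.1]{HJ}.

\begin{theorem}\label{main}
Suppose that $X$ is minimal and that $D$ is nonempty, smooth and irreducible. The bundle $\Tt_X(-\log D)$ is genuinely infinitesimally rigid for the pairs
\begin{itemize}
\item $(\PP^2,L)$, where $L$ is a line;
\item $(\PP^2,C)$, where $C$ is a smooth conic;
\item $(\FF_e,C_0)$, where $e\geq2$ and $C_0$ is the negative section.
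\end{itemize}
For any pair not isomorphic to one of these, it is not genuinely infinitesimally rigid, and its fixed-determinant Kuranishi space has positive dimension.
\end{theorem}

The proof in \cite{HJ} runs through the Enriques--Kodaira classification, with further subdivisions according to the position of $D$. It uses three inequalities of Miyaoka type, the uniformization of surfaces with $c_1^2=3c_2$, the structure of bielliptic surfaces and elliptic quasi-bundles, and several \'etale descent arguments. We replace this analysis by two observations.

The first is numerical. As in \cite{Pe,HJ}, the bundle deforms when the Euler characteristic $\chi(X,D)$ of its trace-free endomorphisms is negative. We write Riemann--Roch as
\[
-4\chi(X,D)=5\bigl(3e(X\setminus D)-(K_X+D)^2\bigr)+K_X\cdot D+4\bigl(g(D)-1\bigr),
\]
where $e(\cdot)$ is the topological Euler number. Suppose that $K_X$ is nef. For $g(D)\geq1$ the three terms are nonnegative, the first by Miyaoka's inequality \cite{Mi}. For $g(D)=0$ that inequality is strict, so the first term is at least $5$ and outweighs the last. Thus Kodaira dimensions zero, one and two need not be separated.

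The second is geometric. On an irregular surface, a sufficiently positive line subsheaf of $\Omega^1_X(\log D)$ can be moved in $\Pic^0(X)$, and the bundle moves with it. This one construction covers the fibers and sections of irrational ruled surfaces. It also covers every pair on a nonrational surface for which the numerical argument gives only $\chi(X,D)=0$.

Several ingredients come from earlier work. Our treatment of the three rigid pairs starts from the same exact sequences as \cite{HJ}. Twisting the two ends of an extension in opposite directions is a familiar device: K\"uhnel \cite[Section~6]{Ku} uses it on non-K\"ahler elliptic surfaces, and a twist by $\Pic^0$ also appears in the fiber case of \cite{HJ}. The line subsheaf in Proposition~\ref{border} is the logarithmic version of one used in \cite[Section~3]{Pe}. Lemma~\ref{fibration} is a special case of abundance for log surfaces \cite{Ka,Fu}; we prove it directly by adapting an argument of Mumford \cite{Mu}. Apart from textbook material, the proof depends only on Miyaoka's inequality, and no result of \cite{HJ} is assumed.

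Section~2 contains the numerical preliminaries, and Section~3 constructs deformations on irregular surfaces. Section~4 deals with Kodaira dimension $-\infty$. Section~5 deals with nonnegative Kodaira dimension and finishes the proof.

\section{Preliminaries}

Throughout, $X$ is a smooth complex projective surface with canonical divisor $K$, irregularity $q$ and geometric genus $p_g$, and $D\subset X$ is a smooth irreducible curve of genus $g$. Numerical equivalence is denoted by $\equiv$. We put
\[
\Ee=\Tt_X(-\log D),\qquad \chi(X,D)=\chi\bigl(X,\Endo(\Ee)\bigr).
\]

Recall that the fixed-determinant Kuranishi space of $\Ee$ is the zero locus of a holomorphic map germ
\[
\bigl(\HH^1(X,\Endo(\Ee)),0\bigr)\longrightarrow\bigl(\HH^2(X,\Endo(\Ee)),0\bigr),
\]
and that every fixed-determinant deformation of $\Ee$ is locally induced from the family over it; see \cite[Chapter~IV]{FM}.

\begin{definition}
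We say that $\Ee$ \emph{deforms} if this space has positive dimension at the origin. In that case $\HH^1(X,\Endo(\Ee))\neq0$.
\end{definition}

\begin{lemma}\label{negative}
If $\chi(X,D)<0$, then $\Ee$ deforms.
\end{lemma}

\begin{proof}
The dimension is at least $\hh^1(\Endo(\Ee))-\hh^2(\Endo(\Ee))\geq-\chi(X,D)$.
\end{proof}

The sequence $0\to\Ee\to\Tt_X\to\Oo_D(D)\to0$ and the adjunction formula $2g-2=K\cdot D+D^2$ give
\[
c_1(\Ee)=-K-D,\qquad c_2(\Ee)=c_2(X)+K\cdot D+D^2=e(X\setminus D).
\]
Define two integers
\[
\delta=3c_2(X)-K^2,\qquad \bar\delta=3e(X\setminus D)-(K+D)^2=\delta+K\cdot D+2D^2.
\]

\begin{lemma}
We have
\begin{align}
-\chi(X,D)&=\tfrac54\,\delta+4(g-1)+D^2,\label{RR1}\\
-4\chi(X,D)&=5\bar\delta+K\cdot D+4(g-1).\label{RR2}
\end{align}
\end{lemma}

\begin{proof}
The bundle $\Endo(\Ee)$ has rank three, $c_1=0$ and $c_2=4c_2(\Ee)-c_1(\Ee)^2$. Riemann--Roch and Noether's formula $12\chi(\Oo_X)=K^2+c_2(X)$ yield
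\[
-\chi(X,D)=4c_2(\Ee)-c_1(\Ee)^2-3\chi(\Oo_X)=\tfrac54\,\delta+2K\cdot D+3D^2.
\]
Both formulas now follow by adjunction.
\end{proof}

The next result is \cite[Theorem~1.1]{Mi}. See also \cite[Corollary~5.2]{La}, and \cite[Section~2]{Pa} for the form given here.

\begin{theorem}[Miyaoka]\label{miyaoka}
Assume that a positive multiple of $K+D$ is linearly equivalent to an effective divisor, and let $\Gamma$ be the negative part of the Zariski decomposition of $K+D$. Then
\[
(K+D)^2\leq 3e(X\setminus D)+\tfrac14\Gamma^2.
\]
\end{theorem}

Since $\Gamma^2<0$ unless $\Gamma=0$, this shows that $\bar\delta\geq0$, and that $\bar\delta\geq1$ if $K+D$ is not nef.

We also use the Hodge index theorem in the following form:
\begin{equation}\label{hodge}
\text{if $D^2=A\cdot D=0$ and $A^2\geq0$, then $A$ is numerically a rational multiple of $D$.}
\end{equation}

\section{Irregular surfaces}

\begin{proposition}\label{twist}
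Assume that $q>0$. Suppose that there are an ample divisor $H$ and a line bundle $\Nn$ with a nonzero map $\Nn\to\Omega^1_X(\log D)$ such that
\[
\Nn\cdot H\geq\max\{0,\,(K+D)\cdot H\}.
\]
Then $\Ee$ deforms.
\end{proposition}

\begin{proof}
It suffices to deform the dual bundle $\Vv=\Omega^1_X(\log D)$. Saturating $\Nn$ does not decrease $\Nn\cdot H$, so we may assume that there is an exact sequence
\begin{equation}\label{extension}
0\to\Nn\to\Vv\to\Qq\to0
\end{equation}
with $\Qq$ torsion-free. Then $\Qq$ is a subsheaf of $\Mm=\Nn^{-1}(K+D)$. The hypothesis gives $\Mm\cdot H\leq0\leq\Nn\cdot H$, and hence
\[
(\Mm+K)\cdot H<(K+D)\cdot H\leq\Nn\cdot H.
\]
By Serre duality, $\Ext^2_X(\Qq,\Nn)^\vee=\Hom(\Nn,\Qq(K))\subset\Hom(\Nn,\Mm(K))=0$.

Since $q>0$, there is a pointed smooth affine curve $(T,0)$ with a nonconstant morphism $T\to\Pic^0(X)$ sending $0$ to $\Oo_X$. We may assume that the ideal of $0$ is generated by a function $t$. Let $\Pp$ be the pullback of a Poincar\'e bundle to $X\times T$. Omitting pullbacks from $X$ in the notation, set
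\[
W^i=\Ext^i_{X\times T}(\Qq\otimes\Pp^{-1},\Nn\otimes\Pp).
\]
These are finitely generated $\Oo(T)$-modules. As $\Qq\otimes\Pp^{-1}$ is flat over $T$, multiplication by $t$ on $\Nn\otimes\Pp$ gives an exact sequence
\[
W^1\to\Ext^1_X(\Qq,\Nn)\to W^2\xrightarrow{\ t\ }W^2\to\Ext^2_X(\Qq,\Nn)=0.
\]
A surjective endomorphism of a finitely generated module is injective, so the first arrow is onto. Therefore \eqref{extension} is the fiber at $0$ of a flat family of extensions
\[
0\to\Nn\otimes\Pp_s\to\Vv_s\to\Qq\otimes\Pp_s^{-1}\to0,\qquad s\in T.
\]
After shrinking $T$, this is a family of vector bundles whose determinant is the pullback of $\Oo_X(K+D)$.

If $\Vv_s\cong\Vv$, then $\Nn\otimes\Pp_s$ has a nonzero map to $\Nn$ or to $\Mm$. The $H$-degree of the source is at least that of the target, so this map is an isomorphism. That happens for only finitely many $s$. Hence the classifying map from the germ $(T,0)$ to the Kuranishi space is nonconstant.
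\end{proof}

The remaining cases with $\chi(X,D)=0$ will all satisfy the condition
\begin{equation}\label{star}
D^2=0,\qquad\chi(\Oo_X)=0,\qquad K+D\equiv\lambda D\quad\text{for some rational }\lambda\geq0.
\end{equation}
It implies that $D$ is a nef elliptic curve, that $K^2=c_2(X)=0$, and that $q=1+p_g>0$.

\begin{lemma}\label{fibration}
If \eqref{star} holds with $\lambda>0$, then $D$ is the support of a fiber of a relatively minimal elliptic fibration $f\colon X\to B$.
\end{lemma}

\begin{proof}
It is enough to find a nonconstant morphism from $X$ to a projective variety that contracts $D$. Indeed, by \eqref{hodge} the pullback of an ample class is then numerically proportional to $D$. So the image is a curve, and the Stein factorization $f$ has fibers numerically proportional to $D$. Both $D$ and $K$ therefore have degree zero on every vertical curve, which gives the assertion.

If $q\geq2$, take the map from $X$ to the quotient of $\Alb(X)$ by the image of the Jacobian of $D$.

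Suppose that $q=1$. Then $p_g=0$ and $b_2(X)=c_2(X)-2+4q=2$, so every divisor orthogonal to $D$ is numerically proportional to $D$. Let $G$ be a sum of $r\geq1$ disjoint integral curves orthogonal to $D$, and put $P=K+G$, which is numerically a positive multiple of $D$. Each component of $G$ has arithmetic genus one. Thus $\Oo_G(P)\cong\omega_G\cong\Oo_G$, and we have exact sequences
\[
0\to\Oo_X(K+(m-1)P)\to\Oo_X(mP)\to\Oo_G\to0.
\]
For $m\geq2$ the first term has no $\HH^2$, by Serre duality. Hence $\hh^2(mP)=0$ and $\hh^1(mP)\geq\hh^1(\Oo_G)=r$. Since $\chi(mP)=\chi(\Oo_X)=0$, we obtain
\begin{equation}\label{sections}
\hh^0\bigl(m(K+G)\bigr)\geq r\qquad(m\geq2).
\end{equation}

Taking $G=D$ gives effective divisors in $|2(K+D)|$ and $|3(K+D)|$. If both were supported on $D$, then $\lambda$ would be a positive integer and $K$ would be linearly equivalent to $(\lambda-1)D$, contrary to $p_g=0$. So one of them has a component $D'\neq D$, and $D'\cdot D=0$ because $D$ is nef. By \eqref{sections} for $G=D+D'$, the system $|2(K+G)|$ has positive dimension. Its moving part is orthogonal to $D$, so it has square zero and hence no base points. It defines the required morphism.
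\end{proof}

\begin{proposition}\label{border}
If \eqref{star} holds, then $\Ee$ deforms.
\end{proposition}

\begin{proof}
By Proposition~\ref{twist}, with any ample $H$, it suffices to find a line bundle $\Nn\equiv K+D$ with a nonzero map to $\Omega^1_X(\log D)$. If $\lambda=0$, take $\Nn=\Oo_X$ and a nonzero holomorphic $1$-form.

If $\lambda>0$, let $f\colon X\to B$ be as in Lemma~\ref{fibration}. Denote its multiple fibers by $m_iF_i$, and put $R=\sum(m_i-1)F_i$. Kodaira's canonical bundle formula \cite[Section~V.12]{BHPV} says that $\Oo_X(K)\cong f^*(\omega_B\otimes\Lambda)(R)$ for a line bundle $\Lambda$ of degree $\chi(\Oo_X)=0$. The map $df\colon f^*\omega_B\to\Omega^1_X$ vanishes along $R$. As a map to $\Omega^1_X(\log D)$ it vanishes along $R+D$, since near $D=(x=0)$ we can write $f=x^m$ with $m\geq1$, and $df=mx^m\,dx/x$. Thus $\Nn=f^*\omega_B(R+D)$ has the required properties.
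\end{proof}

\section{Surfaces of \texorpdfstring{$\kappa=-\infty$}{kappa = -infinity}}

\subsection{Projective plane}

\begin{proposition}\label{plane}
Let $D\subset\PP^2$ have degree $d$. Then $\Ee$ is genuinely infinitesimally rigid for $d\leq2$, and it deforms for $d\geq3$.
\end{proposition}

\begin{proof}
Here $\delta=0$. For $d\geq3$, formula \eqref{RR1} gives $-\chi(X,D)=4(g-1)+d^2>0$, and Lemma~\ref{negative} applies.

Let $\varphi$ be an equation of $D$. The preimage of $\Ee$ under the Euler map $\Oo(1)^{\oplus3}\to\Tt_{\PP^2}$ is the direct sum of the span of the Euler field and the sheaf of derivations killing $\varphi$. Hence $\Ee$ is the kernel of the gradient $\nabla\varphi\colon\Oo(1)^{\oplus3}\to\Oo(d)$. For $d=1$ this is $\Oo(1)^{\oplus2}$, which is rigid. For $d=2$ it is $\Omega^1(2)$. The sequence
\[
0\to\Omega^1\to\Omega^1(1)^{\oplus3}\to\Omega^1\otimes\Tt_{\PP^2}\to0
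\]
and the vanishing of $\HH^1(\Omega^1(1))$ and $\HH^2(\Omega^1)$ then give $\Ext^1(\Ee,\Ee)=0$.
\end{proof}

\subsection{Hirzebruch surface}

\begin{proposition}\label{hirzebruch}
Let $X=\FF_e$. If $e\geq1$ and $D=C_0$, then $\Ee$ is genuinely infinitesimally rigid. Otherwise $\Ee$ deforms.
\end{proposition}

\begin{proof}
Here $\delta=4$, so \eqref{RR1} reads $-\chi(X,D)=1+4g+D^2$. This is positive when $D^2\geq0$, that is, unless $e\geq1$ and $D=C_0$.

In the remaining case, let $F$ be a fiber of the ruling $f\colon X\to\PP^1$. As $C_0$ is a section, $df$ gives an exact sequence
\[
0\to\Ll\to\Ee\to\Mm\to0,\qquad \Ll=\Tt_{X/\PP^1}(-C_0)=\Oo_X(C_0+eF),\quad\Mm=\Oo_X(2F).
\]
It does not split. A splitting would define a foliation transverse to the fibers, whose leaves would trivialize $X$ over the simply connected base.

We have $\HH^1(\Oo_X)=0$. Also $\Ext^1(\Ll,\Mm)=0$, because $\Mm\otimes\Ll^{-1}$ has degree $-1$ on fibers. Hence $\Ext^1(\Ee,\Mm)=0$. Next,
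\[
\Ext^1(\Mm,\Ll)=\HH^1\bigl(\PP^1,\Oo(e-2)\oplus\Oo(-2)\bigr)
\]
is one-dimensional, and so it is spanned by the extension class. Thus the first map in
\[
\Hom(\Ll,\Ll)\to\Ext^1(\Mm,\Ll)\to\Ext^1(\Ee,\Ll)\to\Ext^1(\Ll,\Ll)=0
\]
is onto, and $\Ext^1(\Ee,\Ll)=0$. It follows that $\Ext^1(\Ee,\Ee)=0$.
\end{proof}

\subsection{Irrational ruled surface}

\begin{proposition}\label{ruled}
If $X$ is a $\PP^1$-bundle over a curve of genus $q\geq1$, then $\Ee$ deforms.
\end{proposition}

\begin{proof}
Let $F$ be a fiber and put $a=D\cdot F$. If $a\leq1$, then $(K+D)\cdot F<0$. Adding a large multiple of $F$ to an ample divisor, we get an ample $H$ with $(K+D)\cdot H<0$. Proposition~\ref{twist} applies to a nonzero holomorphic $1$-form $\Oo_X\to\Omega^1_X(\log D)$.

Suppose that $a\geq2$. Recall that $K^2=8(1-q)$ and $\delta=4(1-q)$. The class $K'=K-(2q-2)F$ has square zero. The class $2D+aK'$ is orthogonal to $F$, so it is numerically $cF$ for some $c$. Squaring gives $K'\cdot D=-D^2/a$, and therefore
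\[
(2g-2)-a(2q-2)=(K'+D)\cdot D=(1-1/a)\,D^2.
\]
The left side is nonnegative by Riemann--Hurwitz. Hence $D^2\geq0$ and $g-1\geq a(q-1)$, and \eqref{RR1} gives
\[
-\chi(X,D)\geq(4a-5)(q-1)+D^2.
\]
By Lemma~\ref{negative}, we may assume that $q=1$ and $D^2=0$. Then $K'=K$ and $ac=(2D+aK)\cdot D=0$. So \eqref{star} holds with $\lambda=1-2/a$, and Proposition~\ref{border} applies.
\end{proof}

\section{Surfaces of nonnegative Kodaira dimension}

\begin{proposition}\label{nef}
If $X$ is minimal and $\kappa(X)\geq0$, then $\Ee$ deforms.
\end{proposition}

\begin{proof}
The divisor $K$ is nef, so $K\cdot D\geq0$. A multiple of $K$ is effective, so Theorem~\ref{miyaoka} applies. If $g=0$, then $(K+D)\cdot D=-2$. Thus $K+D$ is not nef and $\bar\delta\geq1$, and \eqref{RR2} gives $-4\chi(X,D)\geq5-4>0$. If $g\geq1$, all three terms on the right of \eqref{RR2} are nonnegative.

By Lemma~\ref{negative}, only the case $\bar\delta=K\cdot D=g-1=0$ remains. Here $D^2=0$ by adjunction, and hence $\delta=0$. By \eqref{hodge}, the nef class $K$ is numerically a nonnegative rational multiple of $D$. Thus $K^2=0$, so $c_2(X)=0$ and $\chi(\Oo_X)=0$. Condition \eqref{star} holds, and Proposition~\ref{border} applies.
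\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A minimal surface with $\kappa(X)=-\infty$ is $\PP^2$, or $\FF_e$ with $e\neq1$, or a $\PP^1$-bundle over a curve of positive genus \cite[Chapter~VI]{BHPV}. These surfaces are covered by Propositions~\ref{plane}, \ref{hirzebruch} and~\ref{ruled}. All other minimal surfaces are covered by Proposition~\ref{nef}.
\end{proof}

\begin{remark}
The conclusion of Proposition~\ref{nef} also holds on a nonminimal surface with $\kappa(X)\geq0$, provided that $D$ is not a $(-1)$-curve. Indeed, we still have $K\cdot D\geq0$. The equality case forces $\delta=0$, whereas $\delta$ is nonnegative on the minimal model by the Bogomolov--Miyaoka--Yau inequality and increases by $4$ with each blow-up. Hence $\chi(X,D)<0$.
\end{remark}

\end{document}
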